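\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\PP}{P}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tO}{\tilde O}
\newcommand{\tP}{\tilde P}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\title{Difference-in-differences on a single network with arbitrary learners: efficient inference and the minimax rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jetsupphasuk, Li and Hudgens proved asymptotic normality of a doubly robust difference-in-differences (DiD) estimator under network dependence and interference. They require a Donsker condition, together with homogeneous effects, homogeneous exposure probabilities, or a parametric model for those probabilities. In this paper these requirements are replaced by conditions on the mean squared error of otherwise arbitrary learners. The proposed estimator is asymptotically normal, and its variance is estimated consistently even when effects are heterogeneous. For $\beta$-mixing data it attains a convolution bound. For data that are only $\psi$-dependent, cross-fitting is shown to fail however fast dependence decays, and randomized rounding of the data is shown to repair it. The minimax rate given the accuracy of the learners is determined up to constants. It contains a term absent for independent data, the learners' error times the square root of the neighborhood size over the sample size, and it shows that the accuracy conditions cannot be substantially relaxed for any estimator.
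\end{abstract}

\section{Introduction}

\subsection{Background}

DiD compares outcome trends between exposed and unexposed units. For independent data, Sant'Anna and Zhao (2020) and Chang (2020) developed doubly robust DiD estimators. With cross-fitting, such estimators accept any nuisance learners that are consistent and whose errors have product $o_P(n^{-1/2})$ (Chernozhukov et al., 2018).

Jetsupphasuk, Li and Hudgens (2025), henceforth JLH, considered units on a single network, with interference, non-identical distributions, and $\psi$-dependence in the sense of Kojevnikov et al.\ (2021). Their main result, Theorem 2, gives asymptotic normality under two restrictions. First, the nuisance estimators must lie in a class that is Donsker for the dependent data. Second, unit-level effects or exposure probabilities must be constant across units, unless the latter follow a parametric model. Under effect heterogeneity their variance estimator is not consistent. Later work on network DiD and longitudinal interference includes Sato and Sugasawa (2026) and Li and Liu (2026); the latter assume a high-level condition equating the fitted and oracle estimators.

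Several papers address data-adaptive learners on networks. Emmenegger et al.\ (2025) cross-fit on a dependency graph with a fixed number of folds, deleting the neighbors of each evaluation fold from its training set. Cao and Leung (2025) observed that this can leave almost no training data, and described the appropriate general form of cross-fitting as an open question. They avoid cross-fitting for $\beta$-mixing data by requiring the learner to be stable when a neighborhood is resampled. Yu, Zhao and Liu (2026) retain training data by letting the number of folds grow with the average degree, an idea that is used here. Their setting is a randomized experiment with known assignment probabilities, exact independence outside neighborhoods, and maximum degree comparable to average degree. Balkus et al.\ (2026) study splits that ignore dependence, centering the empirical process at the conditional law given the training data. Gradina (2026) selects folds by maximum cuts to lower the variance for linear smoothers.

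Lower bounds that take only the accuracy of the learners as given are called structure-agnostic. For independent and identically distributed data they are due to Balakrishnan et al.\ (2023) and Jin and Syrgkanis (2025).

\subsection{Contribution}

One would like the theorem for independent data to hold unchanged under weak network dependence. This paper shows that it does not, and supplies what must be added.

Theorem \ref{th:main} establishes asymptotic normality with arbitrary learners, each trained on a fraction of the network as close to one as desired. No Donsker, stability, homogeneity or parametric condition is imposed. Theorem \ref{th:var} gives consistent variance estimation under heterogeneity. Theorem \ref{th:eff} gives a convolution theorem for a single $\beta$-mixing network, and shows that the estimator attains the bound.

Theorem \ref{th:minimax} determines the structure-agnostic minimax rate. It shows that consistency and product rates are not sufficient for any estimator once neighborhoods grow. Proposition \ref{pr:fail} shows that $\psi$-dependence does not justify cross-fitting, even with buffers. The remedy used in Theorem \ref{th:main} is to round the data at random.

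Section \ref{sec:methods} contains the estimator and the results, Section \ref{sec:examples} specializes them to three classes of networks, and Section \ref{sec:discussion} lists what remains open. Proofs are in the Supplementary Material.

\section{Methods}\label{sec:methods}

\subsection{Notation and potential outcomes}

The setting is that of JLH. Treatments, possibly given to a separate set of intervention units, determine an exposure history $\bar G_{it}$ for each outcome unit $i=1,\dots,n$. The potential outcome $Y_{it}(\bar g)$ depends on treatments only through the exposure history up to time $t$, and the observed outcome is $Y_{it}(\bar G_{it})$. Fix times $t^*<t$ and two histories $\bar g,\bar g'$ that agree up to $t^*$. Write
\[
Y_i=Y_{it}-Y_{it^*},\qquad I_i=1(\bar G_{it}=\bar g),\qquad I_i'=1(\bar G_{it}=\bar g').
\]
With baseline covariates $X_i\in\mathbb R^q$, the data are $O_i=(Y_i,I_i,I_i',X_i)$. Their joint law $\mathbb P_n$ may change with $n$, and $q$ is fixed.

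The units are the nodes of a known, fixed network with path distance $d_n$. For a radius $r=r_n\ge1$, let
\[
\N_i=\{j:d_n(i,j)\le r\},\qquad N_i=|\N_i|,\qquad \bar N=n^{-1}\sum_iN_i,\qquad D=\max_iN_i .
\]
The letter $C$ denotes constants that do not depend on $n$ or $i$.

\subsection{Causal estimand and identification}

Define $\pi_i(x)=\E[I_i\mid X_i=x]$ and $\pi_i'(x)=\E[I_i'\mid X_i=x]$. Four nuisance quantities will be used:
\begin{align*}
\omega_i(x)&=\pi_i(x)/\pi_i'(x), & \mu_i(x)&=\E[Y_i\mid X_i=x,I_i'=1],\\
p_i&=\E I_i, & \alpha_i&=\E[Y_i-\mu_i(X_i)\mid I_i=1].
\end{align*}
All four may vary with $i$.

\begin{assumption}[Positivity and boundedness]\label{as:pos}
There are constants $\epsilon>0$ and $Y^{\max}$ with $\pi_i,\pi_i'\ge\epsilon$ and $|Y_i|\le Y^{\max}$.
\end{assumption}

The causal estimand is $n^{-1}\sum_i\E[Y_{it}(\bar g)-Y_{it}(\bar g')\mid I_i=1]$. The conditional parallel trends assumption of JLH implies that $\E[Y_{it}(\bar g')-Y_{it^*}(\bar g')-\mu_i(X_i)\mid I_i=1]$ averages to zero over $i$. The estimand then equals
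\[
\tau=n^{-1}\sum_i\alpha_i ,
\]
and the rest of the paper concerns this functional. For $o=(y,I,I',x)$, let
\[
R_i(o)=\{I-I'\omega_i(x)\}\{y-\mu_i(x)\},\qquad
\varphi_i(o)=\frac{R_i(o)-I\alpha_i}{p_i},\qquad s_i=\alpha_i+\varphi_i .
\]
The function $\varphi_i$ is the influence function of Sant'Anna and Zhao (2020) for the marginal law of unit $i$. The score of JLH has $\tau$ in place of $\alpha_i$. Keeping $\alpha_i$ makes the score doubly robust in the pair $(p_i,\alpha_i)$ as well as in $(\omega_i,\mu_i)$.

\begin{proposition}\label{pr:dr}
Let $\check s_i$ be computed from fixed bounded $(\check\omega_i,\check\mu_i,\check p_i,\check\alpha_i)$ with $\check p_i>0$. Then
\begin{equation}\label{eq:dr}
\E\check s_i(O_i)-\alpha_i=\frac{(\check p_i-p_i)(\check\alpha_i-\alpha_i)+\E[\{\pi_i'(\check\omega_i-\omega_i)(\check\mu_i-\mu_i)\}(X_i)]}{\check p_i}.
\end{equation}
\end{proposition}

\subsection{Estimation}

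Choose the radius $r$, a mesh $h=h_n\in[0,1]$, and a constant $\eta\in(0,1)$ with $D\le\eta n$. The estimator has three steps.

\emph{Rounding.} If $h>0$, replace $Y_i$ and each coordinate of $X_i$ by its randomized rounding $x\mapsto h\lfloor x/h+U\rfloor$, using independent $U\sim\mathrm{Unif}(0,1)$. If $h=0$, leave the data unchanged. Call the result $\tO_i$ and its marginal law $\tP_i$.

\emph{Splitting.} Take the folds of the following proposition. They depend only on the network, and the proof constructs them in polynomial time.

\begin{proposition}\label{pr:folds}
There is a partition of the units into folds $E_1,\dots,E_K$, with $K\le4\bar N/\eta$, such that
\begin{enumerate}
\item[(i)] $|E_k\cap\N_i|\le1+N_i/\bar N$ for each $i\in E_k$;
\item[(ii)] each training set $T_k=\{j:d_n(j,E_k)>r\}$ has at least $(1-\eta)n$ units.
\end{enumerate}
\end{proposition}

\emph{Fitting.} For each $k$, apply any measurable, possibly randomized algorithm to $(\tO_j)_{j\in T_k}$ and the network. It returns $(\hat\omega_i,\hat\mu_i,\hat p_i,\hat\alpha_i)$ for $i\in E_k$. The output is clipped so that $\hat p_i>0$ and $\hat\omega_i,\hat\mu_i,\hat\alpha_i,1/\hat p_i$ are bounded by a constant. For instance, $\hat p_i$ may come from regressing $I_j$ on network features, and $\hat\alpha_i$ from regressing the residuals of exposed units on those features.

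Let $\hat R_i$ and $\hat s_i$ be the corresponding versions of $R_i$ and $s_i$. The estimator and its variance estimator are
\[
\hat\tau=\frac1n\sum_i\hat s_i(\tO_i),\qquad
\hat\sigma_n^2=\frac1n\sum_i\sum_{j\in\N_i}\hat\varphi_i\hat\varphi_j,\qquad
\hat\varphi_i=\hat s_i(\tO_i)-\hat\alpha_i .
\]

\subsection{Inference}

Assumption \ref{as:psi} collects the dependence and smoothness conditions that JLH place on the true law. Lipschitz constants on tuples refer to the distance $\sum_j\|o_j-o_j'\|$.

\begin{assumption}[$\psi$-dependence]\label{as:psi}
There are uniformly bounded $\theta_{n,s}\geq0$, with $\theta_{n,0}=1$ and $\sup_n\theta_{n,s}\to0$ as $s\to\infty$, such that
\[
|\Cov\{f(O_A),g(O_B)\}|\le C|A||B|\{\|f\|_\infty+\mathrm{Lip}(f)\}\{\|g\|_\infty+\mathrm{Lip}(g)\}\theta_{n,s}
\]
for bounded Lipschitz $f,g$ and sets with $d_n(A,B)\ge s\ge1$. The functions $\omega_i,\mu_i$ are uniformly Lipschitz, and $\E\|X_i\|^2\le C$.
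\end{assumption}

Under this assumption $\omega_i$ and $\mu_i$ are extended to bounded Lipschitz functions on $\mathbb R^q$. Let $\beta(U,V)$ be the total variation distance between the joint law of $(U,V)$ and the product of its marginals.

\begin{assumption}[Decay at radius $r$]\label{as:decay}
One of the following holds.
\begin{enumerate}
\item[(a)] $h=0$ and $(\sqrt n+\bar N)\max_i\beta(O_i,O_{\N_i^c})\to0$.
\item[(b)] Assumption \ref{as:psi} holds, $h>0$, and $(\sqrt n+\bar N)(h^2+nh^{-\nu}\theta_{n,r})\to0$. Here $\nu=q+5/2$, or $\nu=(q+5)/2$ if the covariates are uniformly bounded.
\end{enumerate}
\end{assumption}

The learners enter only through their errors
\[
e_{\omega i}=\|\hat\omega_i-\omega_i\|_{L_2(\tP_i)},\quad e_{\mu i}=\|\hat\mu_i-\mu_i\|_{L_2(\tP_i)},\quad e_{pi}=|\hat p_i-p_i|,\quad e_{\alpha i}=|\hat\alpha_i-\alpha_i| ,
\]
where the norms hold the fitted functions fixed. Let $e_i^2$ be the sum of the four squares. Put $\delta_\omega^2=n^{-1}\sum_ie_{\omega i}^2$, define $\delta_\mu,\delta_p,\delta_\alpha$ likewise, and let
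\[
Q_n=n^{-1}\sum_i(\bar N+N_i)e_i^2\ \le\ 2D(\delta_\omega^2+\delta_\mu^2+\delta_p^2+\delta_\alpha^2).
\]

\begin{assumption}[Accuracy of the learners]\label{as:learn}
(i) $Q_n=o_P(1)$. (ii) $(\delta_\omega+h)(\delta_\mu+h)+\delta_p\delta_\alpha=o_P(n^{-1/2})$.
\end{assumption}

The last assumption concerns only the oracle sum. Let $\sigma_n^2=n^{-1}\Var\{\sum_i\varphi_i(O_i)\}$ and $\Gamma_n=\max_i\sum_j\theta_{n,d_n(i,j)}$, with $\theta_{n,\infty}=0$.

\begin{assumption}[Sparsity]\label{as:sparse}
Assumption \ref{as:psi} holds, $\Gamma_nD=o(\sqrt n)$, $n^{3/2}\theta_{n,r}\to0$, and $\liminf\sigma_n>0$.
\end{assumption}

\begin{theorem}\label{th:main}
Under Assumptions \ref{as:pos}, \ref{as:decay} and \ref{as:learn},
\begin{equation}\label{eq:lin}
\sqrt n(\hat\tau-\tau)=n^{-1/2}\sum_i\varphi_i(O_i)+o_P(1).
\end{equation}
If Assumption \ref{as:sparse} also holds, then $\sigma_n^{-1}\sqrt n(\hat\tau-\tau)\to_dN(0,1)$.
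\end{theorem}

Since \eqref{eq:lin} does not use Assumption \ref{as:sparse}, any central limit theorem for the oracle sum may be substituted, including the one used by JLH.

The key step, Lemma \ref{le:fold}, applies to any bounded score. Cao and Leung (2025) require neighborhood stability, $n\beta\to0$, and a condition of the form $\bar N\max_i\E e_i^2\to0$, which implies Assumption \ref{as:learn}(i). With the present cross-fitting, stability is not needed, and $(\sqrt n+\bar N)\beta\to0$ suffices.

In the cases treated by JLH, the $\alpha_i$ need not be learned. The Donsker condition can be removed there too.

\begin{proposition}\label{pr:jlh}
Suppose Assumptions \ref{as:pos} and \ref{as:decay} hold, and Assumption \ref{as:learn} holds with $e_{pi}$ and $e_{\alpha i}$ replaced by zero. Let $c_i$ be bounded constants, and let $\hat c_i$ be any random variables with $\sum_i(\hat c_i-c_i)^2=O_P(1)$. Then
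\[
n^{-1}\sum_i\hat c_i\hat R_i(\tO_i)=n^{-1}\sum_i\hat c_iR_i(O_i)+o_P(n^{-1/2}).
\]
\end{proposition}

Take $1/\hat c_i$ to be a root-$n$ consistent empirical or parametric estimate of the exposure probability. The left side is then the cross-fitted version of the JLH estimator, with both weights normalized by that estimate. It has the same limit law as if $\omega_i$ and $\mu_i$ were known.

\begin{theorem}\label{th:var}
Suppose Assumptions \ref{as:pos}--\ref{as:sparse} hold and $\Gamma_nQ_n=o_P(1)$. Then $\hat\sigma_n^2-\sigma_n^2\to_p0$.
\end{theorem}

The extra condition is automatic when $\Gamma_n$ is bounded. Wald intervals then have asymptotically exact coverage, whether or not the effects are homogeneous.

Efficiency on a single network requires a family of local alternatives. As in JLH, the model is nonparametric for the joint law. The alternatives are exponential tilts, a device used for Gibbs fields by Greenwood and Wefelmeyer (1999).

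Let $\Delta_n=n^{-1/2}\sum_i\varphi_i(O_i)$. A \emph{direction} is a sum $V_n=n^{-1/2}\sum_iv_i(O_i)$ of centered, uniformly bounded and uniformly Lipschitz functions for which $\Var V_n\to\varsigma^2$ and $\Cov(\Delta_n,V_n)\to\kappa$, for some finite $\varsigma^2$ and $\kappa$. Write $[v]_M$ for $v$ truncated to $[-M,M]$. For $u\in\mathbb R$, define $\mathbb P_{n,u}$ by
\[
d\mathbb P_{n,u}/d\mathbb P_n\ \propto\ \exp(u[V_n]_{M_n}).
\]

\begin{theorem}\label{th:eff}
Suppose Assumptions \ref{as:pos}--\ref{as:sparse} hold, with case (a) of Assumption \ref{as:decay}, and $\sigma_n\to\sigma<\infty$. For each direction there is a sequence $M_n\to\infty$ such that, for every $u$,
\begin{enumerate}
\item[(i)] $\log(d\mathbb P_{n,u}/d\mathbb P_n)=uV_n-u^2\varsigma^2/2+o_P(1)$, and $\sqrt n\{\tau(\mathbb P_{n,u})-\tau(\mathbb P_n)\}\to u\kappa$;
\item[(ii)] $\sqrt n\{\hat\tau-\tau(\mathbb P_{n,u})\}\to_dN(0,\sigma^2)$ under $\mathbb P_{n,u}$.
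\end{enumerate}
Now take $V_n=\Delta_n$. If an estimator $T_n$ is regular, meaning that $\sqrt n\{T_n-\tau(\mathbb P_{n,u})\}$ has the same limit law under $\mathbb P_{n,u}$ for all $u$, then that law is $N(0,\sigma^2)$ convolved with a probability measure. For every estimator, regular or not,
\[
\sup_{\mathcal U\subset\mathbb R\text{ finite}}\ \liminf_n\ \max_{u\in\mathcal U}\ n\E_{n,u}\{T_n-\tau(\mathbb P_{n,u})\}^2\ge\sigma^2 .
\]
\end{theorem}

The improvement on JLH can be strict. Suppose the units are independent and $p_i=p$. The JLH score is $\varphi_i+I_i(\alpha_i-\tau)/p$, and its two terms are uncorrelated. Its average variance is therefore
\[
\sigma_n^2+\frac{1-p}{p}\,n^{-1}\sum_i(\alpha_i-\tau)^2 .
\]
So the JLH estimator is not efficient under effect heterogeneity when the $\alpha_i$ can be learned.

\subsection{Necessity of the conditions}

The next theorem shows that Assumption \ref{as:learn} reflects the problem and not the estimator. Let the network consist of $n/D$ disjoint cliques of size $D$. There are no covariates, and at least one exposure history other than $\bar g,\bar g'$ is possible.

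For $\rho=(\rho_\omega,\rho_\mu,\rho_p,\rho_\alpha)\in[0,1/8]^4$, let $\mathcal P(\rho)$ be the set of laws under which the cliques are independent, $\sigma_n^2\le200$, and for all $i$, $|Y_i|\le1$, $p_i\ge1/8$, $\E I_i'\ge1/8$, and
\[
|\omega_i-1|\le\rho_\omega,\qquad|\mu_i|\le\rho_\mu,\qquad|p_i-1/4|\le\rho_p,\qquad|\alpha_i|\le\rho_\alpha .
\]
Thus the oracle estimator is root-$n$ consistent, and the learners that return $(1,0,1/4,0)$ are accurate to within $\rho$.

\begin{theorem}\label{th:minimax}
Up to numerical constants, for all $n$, $D$ and $\rho$,
\[
\inf_T\sup_{\mathbb P\in\mathcal P(\rho)}\E|T-\tau|\asymp
\min\Big\{\rho_\alpha,\ \frac1{\sqrt n}+\rho_\omega\rho_\mu+\rho_p\rho_\alpha+(\rho_\omega+\rho_\mu+\rho_p+\rho_\alpha)\sqrt{\frac Dn}\Big\},
\]
where the infimum is over all estimators. The rate is attained either by the constant $0$ or by $\hat\tau$ computed with these learners and $h=0$.
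\end{theorem}

Suppose $\sqrt n\rho_\alpha\to\infty$, so that $\tau$ is not already known to root-$n$ accuracy. Then root-$n$ estimation is possible if and only if
\[
D(\rho_\omega^2+\rho_\mu^2+\rho_p^2+\rho_\alpha^2)=O(1)\quad\text{and}\quad\rho_\omega\rho_\mu+\rho_p\rho_\alpha=O(n^{-1/2}).
\]
Assumption \ref{as:learn} is the little-$o$ form of these two conditions. Also, if $\rho_p$ and $\rho_\alpha$ are positive constants, no uniformly consistent estimator exists, even for independent units with $\omega_i$ and $\mu_i$ known. Some ability to learn the heterogeneity is therefore unavoidable.

The final result explains the rounding step and the dependence on $q$ in Assumption \ref{as:decay}(b).

\begin{proposition}\label{pr:fail}
Let $q\geq1$ and let $n$ be even. Take any connected networks, and any fixed folds with training sets of at least $3n/4$ units. Let $h=0$, or let $1/h$ be an integer tending to infinity. There are laws satisfying Assumptions \ref{as:pos} and \ref{as:psi}, with bounded covariates and with the $\varphi_i(O_i)$ independent and identically distributed, and learners with
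\[
\delta_\omega\le n^{-1/3},\qquad\delta_\mu=\delta_p=\delta_\alpha=0,
\]
for which $\sqrt n(\hat\tau-\tau)\to_p-\infty$. If $h=0$, then $\max_{s\ge1}\theta_{n,s}$ can be made smaller than any prescribed positive sequence. If $h>0$, it can be made at most $2h^{q/2}$ for large $n$.
\end{proposition}

Hence no rate of $\psi$-dependence justifies cross-fitting the raw data. For bounded covariates, the exponent $(q+5)/2$ in Assumption \ref{as:decay}(b) has the correct leading term $q/2$.

\section{Examples}\label{sec:examples}

Throughout this section, Assumptions \ref{as:pos} and \ref{as:psi} hold and $\liminf\sigma_n>0$. Let $D(s)=\sup_n\max_i|\{j:d_n(i,j)\le s\}|$. In each example $\Gamma_n$ is bounded, and the stated conditions give the conclusions of Theorems \ref{th:main} and \ref{th:var}.

\emph{Local dependence.} Suppose $\theta_{n,s}=0$ for $s\ge r$, where $r$ is fixed and $D(r)<\infty$. Then Assumption \ref{as:decay}(a) holds with $\beta=0$. Assumption \ref{as:learn} reduces to consistency and the two product rates, as for independent data. Theorem \ref{th:eff} also applies if $\sigma_n$ converges.

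\emph{Subexponential growth.} Suppose $\theta_{n,s}\le Ce^{-cs}$ and $\log D(s)=o(s)$, which covers rings and lattices. Take $h=1/n$ and $r=\lceil(q+6)c^{-1}\log n\rceil$. Then $D=n^{o(1)}$, and Assumptions \ref{as:decay}(b) and \ref{as:sparse} hold. It suffices that the four errors are $O_P(n^{-a})$ with positive exponents satisfying $a_\omega+a_\mu>1/2$ and $a_p+a_\alpha>1/2$.

In this example no theory of learning from dependent data is needed. Train on a maximal subset $S_k\subset T_k$ whose units are more than $r$ apart. It has at least $(1-\eta)n/D=n^{1-o(1)}$ units. By Lemma \ref{le:round}, the rounded data have $\beta$ coefficient $O(n^{-2})$ at radius $r$. Decoupling one unit at a time shows that $\tO_{S_k}$ is within $O(1/n)$, in total variation, of an independent sample with the same marginals. The mean squared error of any clipped learner therefore exceeds its value for that independent sample by $O(1/n)$.

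\emph{Exponential growth.} Suppose $\theta_{n,s}\le Ce^{-cs}$ and $D(s)\le Ce^{bs}$, with $c>(2q+17)b/4>0$. This includes expanders of bounded degree. Choose $a$ with $(2q+17)/8<a<c/(2b)$, and take $r=\lceil ac^{-1}\log n\rceil$ and $h=n^{-1/4}/\log n$. Then $\theta_{n,r}=O(n^{-a})$ and $D=o(\sqrt n)$, so Assumptions \ref{as:decay}(b) and \ref{as:sparse} hold. It suffices that all four errors are $o_P(n^{-1/4})$.

\section{Discussion}\label{sec:discussion}

The Donsker and homogeneity conditions for network DiD can be replaced by accuracy conditions on arbitrary learners, and those conditions match the minimax rate. There are costs and open points.

The folds require a known network. Assumption \ref{as:decay}(b) asks for faster polynomial decay than the oracle central limit theorem does. Proposition \ref{pr:fail} shows that some such strengthening is needed for this estimator, but it does not determine the exact exponent. Theorem \ref{th:minimax} is a worst case over networks with neighborhoods of size $D$, and particular networks may allow more.

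Theorem \ref{th:eff} is proved only for $\beta$-mixing data. Its alternatives are contiguous to the true law but are not required to keep the same mixing coefficients. It therefore does not rule out gains from treating a dependence structure, or equality of marginal laws, as exactly known. Finite-sample performance has not been studied here.

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Balakrishnan, S., Kennedy, E.\,H. and Wasserman, L. (2023). The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116.

Balkus, S.\,V., Laith, H. and Hejazi, N.\,S. (2026). On the use of cross-fitting in causal machine learning with correlated units. arXiv:2601.10899.

Bolthausen, E. (1982). On the central limit theorem for stationary mixing random fields. \emph{Ann. Probab.} 10.

Bradley, R.\,C. (1983). Approximation theorems for strongly mixing random variables. \emph{Michigan Math. J.} 30.

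Cao, J. and Leung, M.\,P. (2025). Neighborhood stability in double/debiased machine learning with dependent data. arXiv:2511.10995.

Chang, N.-C. (2020). Double/debiased machine learning for difference-in-differences models. \emph{Econom. J.} 23.

Chen, L.\,H.\,Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21.

Emmenegger, C., Spohn, M.-L., Elmer, T. and B\"uhlmann, P. (2025). Treatment effect estimation with observational network data using machine learning. \emph{J. Causal Inference} 13.

Gradina, I. (2026). Fold design for cross-fitting on networks and panels. arXiv:2612.01764.

Greenwood, P.\,E. and Wefelmeyer, W. (1999). Characterizing efficient empirical estimators for local interaction Gibbs fields. \emph{Stat. Inference Stoch. Process.} 2.

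Jetsupphasuk, M., Li, D. and Hudgens, M.\,G. (2025). Efficient nonparametric estimation with difference-in-differences in the presence of network dependence and interference. arXiv:2502.03414.

Jin, J. and Syrgkanis, V. (2025). Structure-agnostic optimality of doubly robust learning for treatment effect estimation. arXiv:2402.14264.

Kojevnikov, D., Marmer, V. and Song, K. (2021). Limit theorems for network dependent random variables. \emph{J. Econometrics} 222.

Li, L. and Liu, W. (2026). Localized doubly robust estimation and inference for longitudinal causal effects under network interference. arXiv:2612.07015.

Lov\'asz, L. (1966). On decomposition of graphs. \emph{Studia Sci. Math. Hungar.} 1.

Sant'Anna, P.\,H.\,C. and Zhao, J. (2020). Doubly robust difference-in-differences estimators. \emph{J. Econometrics} 219.

Sato, A. and Sugasawa, S. (2026). Difference-in-differences under local dependence on networks. arXiv:2602.01631.

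van der Vaart, A.\,W. and Wellner, J.\,A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Yu, H., Zhao, A. and Liu, H. (2026). Unbiased treatment effect estimation under network interference via neighborhood-excluded cross-fitting. arXiv:2609.23284.

\endgroup

\newpage
\begin{center}\Large Supplementary Material\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand\thesection{S\arabic{section}}
\renewcommand\theequation{S\arabic{equation}}

\section{Proofs}

\subsection{Notation}

Let $\beta=\max_i\beta(\tO_i,\tO_{\N_i^c})$. Write $\tP_if=\int f\,d\tP_i$, holding fitted quantities fixed. For bounded measurable $F$, the definition of $\beta$ gives
\begin{equation}\label{eq:dec}
\Big|\E F(\tO_i,\tO_{\N_i^c})-\E\int F(o,\tO_{\N_i^c})\,d\tP_i(o)\Big|\le2\|F\|_\infty\beta .
\end{equation}
Random seeds of the learners are independent of the data. They may be adjoined to $\tO_{\N_i^c}$ without changing $\beta$.

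Under Assumption \ref{as:psi}, the functions $R_i,s_i,\varphi_i$ are taken to be uniformly bounded and Lipschitz on $\mathbb R^{q+3}$. This is arranged by truncating $y$ at $\pm(Y^{\max}+1)$ and $I,I'$ to $[0,1]$. Khintchine's inequality is used in the form $\E|\sum_m\varepsilon_ma_m|\ge\|a\|_2/\sqrt3$, for independent uniform signs $\varepsilon_m$.

\subsection{Proof of Propositions \ref{pr:dr} and \ref{pr:folds}}

\begin{proof}[Proof of Proposition \ref{pr:dr}]
The calculation is done for the rounded data, which includes the case $h=0$. Drop the index $i$. Rounding is unbiased, so $\E[\tilde Y\mid O,\tilde X]=Y$. Also $\tilde X$ is independent of $O$ given $X$. Hence
\begin{align*}
\E[I\{\tilde Y-\check\mu(\tilde X)\}]&=p\alpha+\E[\pi(X)\{\mu(X)-\check\mu(\tilde X)\}],\\
\E[I'\check\omega(\tilde X)\{\tilde Y-\check\mu(\tilde X)\}]&=\E[\pi'(X)\check\omega(\tilde X)\{\mu(X)-\check\mu(\tilde X)\}].
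\end{align*}
Since $\pi=\pi'\omega$, subtraction gives
\begin{equation}\label{eq:drR}
\tP\check R-p\alpha=\E[\pi'(X)\{\check\omega(\tilde X)-\omega(X)\}\{\check\mu(\tilde X)-\mu(X)\}].
\end{equation}
Finally, $\tP\check s-\alpha=\{(\check p-p)(\check\alpha-\alpha)+\tP\check R-p\alpha\}/\check p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:folds}]
The first step is the argument of Lov\'asz (1966). Color the units with $K_0=\lceil\bar N\rceil$ colors. If more than $(N_i-1)/K_0$ other members of $\N_i$ share the color of $i$, give $i$ the color that is rarest among the other members. This lowers the number of same-colored pairs within distance $r$, so the process stops after at most $n\bar N$ moves. The color classes then satisfy (i), and so do their subsets.

Call $\sum_{i\in E}N_i$ the load of a set $E$. Cut each color class into consecutive pieces, opening a new piece only when the load would exceed $\eta n$. This is possible because $D\le\eta n$, and it gives (ii). Any two consecutive pieces have total load above $\eta n$. The total load is $n\bar N$, so there are at most $K_0+2\bar N/\eta\le4\bar N/\eta$ pieces.
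\end{proof}

\subsection{Three lemmas}

The first lemma converts $\psi$-dependence into $\beta$-mixing. The use of random signs follows Bradley (1983).

\begin{lemma}\label{le:round}
Under Assumptions \ref{as:pos} and \ref{as:psi}, for $h\in(0,1]$ and $L\ge1$,
\[
\beta\le\max_i\PP(\|X_i\|_\infty>L)+CnL^{q/2}h^{-(q+5)/2}\theta_{n,r}.
\]
In particular, $(\sqrt n+\bar N)\beta\to0$ in both cases of Assumption \ref{as:decay}.
\end{lemma}

\begin{proof}
Regard the indicator coordinates as rounded with mesh one, which leaves them unchanged. Two real numbers $x,x'$ rounded with the same $U$ give different results with probability at most $|x-x'|/h$. So for any measurable $g$ with $|g|\le1$, the function $\E[g(\tO_B)\mid O_B]$ is bounded by one and has Lipschitz constant at most $C/h$. The roundings of different units are independent. Assumption \ref{as:psi} therefore gives
\begin{equation}\label{eq:alpha}
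|\Cov\{f(\tO_i),g(\tO_{\N_i^c})\}|\le Cnh^{-2}\theta_{n,r}\qquad\text{for all measurable }|f|,|g|\le1 .
\end{equation}

For each possible value $m$ of $\tO_i$, put $a_m=\PP(\tO_i=m\mid\tO_{\N_i^c})-\PP(\tO_i=m)$. Then $2\beta(\tO_i,\tO_{\N_i^c})=\E\sum_m|a_m|$. Let $\mathcal M$ be the set of values attainable when $\|X_i\|_\infty\le L$, so that $|\mathcal M|\le C(L/h)^q/h$. The values outside $\mathcal M$ contribute at most $2\PP(\|X_i\|_\infty>L)$. By the Cauchy--Schwarz and Khintchine inequalities,
\[
\E\sum_{m\in\mathcal M}|a_m|\le\sqrt{3|\mathcal M|}\ \E_\varepsilon\E\Big|\sum_{m\in\mathcal M}\varepsilon_ma_m\Big| .
\]
For fixed signs, the inner expectation is a covariance of the form \eqref{eq:alpha}. Indeed, take $f(m)=\varepsilon_m1(m\in\mathcal M)$, and let $g$ be the sign of $\sum\varepsilon_ma_m$. This proves the bound. For the last claim, take $L=1/h$ and use Markov's inequality, or take $L$ constant if the covariates are bounded.
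\end{proof}

The second lemma replaces the Donsker condition.

\begin{lemma}\label{le:fold}
For $i\in E_k$, let $\xi_i=F_i(\tO_i,\tO_{T_k})$, where $F_i$ is measurable, $|F_i|\le B$, and $\int F_i(o,\cdot)\,d\tP_i(o)=0$. Put
\[
v_i=\int F_i(o,\tO_{T_k})^2\,d\tP_i(o),\qquad Q=n^{-1}\sum_i(\bar N+N_i)v_i .
\]
For every $u>0$ there is a random variable $\Xi\ge0$ with
\[
\frac1{\sqrt n}\Big|\sum_i\xi_i\Big|\le\frac Qu+\Xi,\qquad
\E\Xi\le\frac{8u}\eta+2B\sqrt n\beta+\frac{4B^2\bar N\beta}u .
\]
Consequently $\sum_i\xi_i=o_P(\sqrt n)$ if $Q=o_P(1)$ and $(\sqrt n+\bar N)\beta\to0$.
\end{lemma}

\begin{proof}
Let $\lambda=\bar N/(u\sqrt n)$. For $i\in E_k$, let $n_i=|E_k\cap\N_i|$. Fix $k$ and define
\[
W_k=\sum_{i\in E_k}\xi_i,\qquad a_k=\lambda^{-1}+\lambda\sum_{i\in E_k}n_iv_i,\qquad\chi(w)=[w/a_k]_1 .
\]
The threshold $a_k$ is a function of $\tO_{T_k}$, and $(|W_k|-a_k)_+\le W_k\chi(W_k)$.

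For $i\in E_k$, let $W_k^i=\sum_{j\in E_k\setminus\N_i}\xi_j$. The set $T_k$ is disjoint from $\N_i$, so $\chi(W_k^i)$ is a function of $\tO_{\N_i^c}$. By \eqref{eq:dec},
\[
|\E\xi_i\chi(W_k^i)|\le2B\beta,\qquad\E[\xi_i^2/a_k]\le\E[v_i/a_k]+2B^2\lambda\beta .
\]
Since $\chi$ is $a_k^{-1}$-Lipschitz and $2|\xi_i\xi_j|\le\xi_i^2+\xi_j^2$,
\[
\sum_{i\in E_k}|\xi_i|\,|\chi(W_k)-\chi(W_k^i)|\le\frac1{a_k}\sum_{i\in E_k}\sum_{j\in E_k\cap\N_i}|\xi_i\xi_j|\le\frac1{a_k}\sum_{i\in E_k}n_i\xi_i^2 .
\]
Also $\sum_{i\in E_k}n_iv_i/a_k\le1/\lambda$. Combining these bounds,
\[
\E(|W_k|-a_k)_+\le2B\beta|E_k|+\lambda^{-1}+2B^2\lambda\beta\sum_{i\in E_k}n_i .
\]

Proposition \ref{pr:folds} gives $\sum_in_i\le2n$, $\lambda\sum_in_iv_i\le\sqrt nQ/u$, and $K\le4\bar N/\eta$. Now use $|W_k|\le a_k+(|W_k|-a_k)_+$ and set
\[
\Xi=n^{-1/2}\sum_k\{\lambda^{-1}+(|W_k|-a_k)_+\}.
\]
The two stated bounds follow by summing over $k$. For the last claim, let $n\to\infty$ and then $u\to0$.
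\end{proof}

The third lemma is a version of the argument of Bolthausen (1982); see also Kojevnikov et al.\ (2021).

\begin{lemma}\label{le:clt}
Suppose Assumption \ref{as:sparse} holds. Let $z_i=z_i(O_i)$ be centered, uniformly bounded and uniformly Lipschitz. Put $Z_i=\sum_{j\in\N_i}z_j$ and $\varsigma_n^2=n^{-1}\Var\sum_iz_i$. Then
\[
\E Z_i^2\le C\Gamma_nN_i,\qquad n^{-1}\sum_iz_iZ_i-\varsigma_n^2\to0\text{ in }L_2 .
\]
If $\liminf\varsigma_n>0$, then $S=\sum_iz_i/(\varsigma_n\sqrt n)\to_dN(0,1)$.
\end{lemma}

\begin{proof}
The first claim follows from $|\E z_iz_j|\le C\theta_{n,d_n(i,j)}$. The mean of $n^{-1}\sum_iz_iZ_i$ differs from $\varsigma_n^2$ by at most $Cn\theta_{n,r}$. For $j\in\N_i$ and $l\in\N_k$, the covariance of $z_iz_j$ and $z_kz_l$ is at most $C$ times the sum of $\theta_{n,d_n(a,b)}$ over $a\in\{i,j\}$ and $b\in\{k,l\}$. By symmetry, the variance of $n^{-1}\sum_iz_iZ_i$ is at most $CD^2\Gamma_n/n\to0$.

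For a 1-Lipschitz $w$, Stein's equation $f'(x)-xf(x)=w(x)-\E w(N(0,1))$ has a solution with $|f|,|f'|,|f''|\le2$ (Chen et al., 2011, Lemma 2.4). Put $\bar z_i=z_i/(\varsigma_n\sqrt n)$ and $\bar Z_i=Z_i/(\varsigma_n\sqrt n)$. Taylor expansion gives
\[
\E Sf(S)=\sum_i\E\bar z_if(S-\bar Z_i)+\E\Big[f'(S)\sum_i\bar z_i\bar Z_i\Big]+O\Big(\sum_i\E|\bar z_i|\bar Z_i^2\Big).
\]
The first term is $O(n^{3/2}\theta_{n,r})$ by Assumption \ref{as:psi}. The second is $\E f'(S)+o(1)$. The third is $O(\Gamma_nD/\sqrt n)$. Hence $\E w(S)\to\E w(N(0,1))$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main} and Proposition \ref{pr:jlh}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $f_i=\hat s_i-s_i$ and $\zeta_i=s_i(\tO_i)-s_i(O_i)$. Because $\E s_i(O_i)=\alpha_i$,
\begin{equation}\label{eq:three}
\hat s_i(\tO_i)-s_i(O_i)=\{f_i(\tO_i)-\tP_if_i\}+\{\zeta_i-\E\zeta_i\}+\{\tP_i\hat s_i-\alpha_i\}.
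\end{equation}

The functions $f_i$ are uniformly bounded, and $\tP_if_i^2\le Ce_i^2$. By Lemmas \ref{le:round} and \ref{le:fold} and Assumption \ref{as:learn}(i), the first terms sum to $o_P(\sqrt n)$.

The second terms vanish if $h=0$. Otherwise $|\zeta_i|\le Ch$, and $\E[\zeta_i\mid O_i]$ is bounded with Lipschitz constant at most $C/h$, as in Lemma \ref{le:round}. Separate the pairs within distance $r$ from the others to get
\[
\Var\sum_i\zeta_i\le Cn\bar Nh^2+Cn^2h^{-2}\theta_{n,r}=o(n),
\]
by Assumption \ref{as:decay}(b).

For the third terms, use \eqref{eq:drR} and the identity following it. Rounding changes $\omega_i(X_i)$ and $\mu_i(X_i)$ by at most $Ch$. The Cauchy--Schwarz inequality then gives
\[
n^{-1}\sum_i|\tP_i\hat s_i-\alpha_i|\le C\{(\delta_\omega+h)(\delta_\mu+h)+\delta_p\delta_\alpha\}=o_P(n^{-1/2}).
\]
This proves \eqref{eq:lin}. Normality follows from Lemma \ref{le:clt} with $z_i=\varphi_i$.
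\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:jlh}]
Apply \eqref{eq:three} with $c_iR_i$, $c_i\hat R_i$ and $c_ip_i\alpha_i$ in place of $s_i$, $\hat s_i$ and $\alpha_i$. The same three bounds give $\sum_ic_i\{\hat R_i(\tO_i)-R_i(O_i)\}=o_P(\sqrt n)$.

Next let $f_i=\hat R_i-R_i$. Lemma \ref{le:fold}, applied to $f_i(\tO_i)^2-\tP_if_i^2$, gives $\sum_if_i(\tO_i)^2\le CnQ_n+o_P(\sqrt n)$. Since $h\to0$, it follows that $\sum_i\{\hat R_i(\tO_i)-R_i(O_i)\}^2=o_P(n)$. By the Cauchy--Schwarz inequality, replacing $c_i$ by $\hat c_i$ changes the first sum by $o_P(\sqrt n)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:var}}

Let $b_i=\hat\varphi_i-\varphi_i(O_i)$ and $A=n^{-1}\sum_iN_ib_i^2$. Use the notation of Lemma \ref{le:clt} with $z_i=\varphi_i$. Then
\[
\Big|\hat\sigma_n^2-\frac1n\sum_iz_iZ_i\Big|\le\frac2n\sum_i|b_iZ_i|+A\le2\sqrt A\Big(\frac1n\sum_i\frac{Z_i^2}{N_i}\Big)^{1/2}+A=O_P(\sqrt{\Gamma_nA})+A .
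\]
By Lemma \ref{le:clt}, it suffices to show that $\Gamma_nA=o_P(1)$.

With $f_i=\hat s_i-s_i$, one has $b_i^2\le C\{f_i(\tO_i)^2+e_i^2+h^2\}$. Apply Lemma \ref{le:fold} to $\xi_i=(N_i/D)\{f_i(\tO_i)^2-\tP_if_i^2\}$, for which $v_i\le Ce_i^2$. This yields
\[
A\le C(Q_n+Dh^2)+o_P(D/\sqrt n).
\]
The claim follows from $\Gamma_nQ_n=o_P(1)$, $\Gamma_nD=o(\sqrt n)$ and $h^2=o(n^{-1/2})$. \qed

\subsection{Proof of Theorem \ref{th:eff}}

First fix $M$ and $|u|\le M$. Let $\mathbb Q$ be the tilted law with truncation level $M$, and write its density as $L=F(V_n)$. With $B=e^{2M^2}$, the function $F$ takes values in $[1/B,B]$ and is $MB$-Lipschitz. The marginal density ratio of unit $i$ is $\ell_i=\E[L\mid O_i]$.

\emph{The marginals move little.} Let $L_i=F\{n^{-1/2}\sum_{j\notin\N_i}v_j(O_j)\}$. Lemma \ref{le:clt} gives $\|L-L_i\|_2^2\le CM^2B^2\Gamma_nD/n$. By \eqref{eq:dec},
\[
\Var\E[L_i\mid O_i]=\Cov(L_i,\E[L_i\mid O_i])\le2B^2\beta .
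\]
Hence, uniformly in $i$ and $|u|\le M$,
\begin{equation}\label{eq:ell}
\|\ell_i-1\|_2^2\le CM^2B^2\Gamma_nD/n+CB^2\beta=o(n^{-1/2}).
\end{equation}

\emph{Expansion of the estimand.} Drop the index $i$, and mark nuisance quantities under $\mathbb Q$ by a superscript. Then $p^{\mathbb Q}-p=\E[(\ell-1)I]$, and
\begin{gather*}
\omega^{\mathbb Q}-\omega=\frac{\E[(\ell-1)(I-\omega I')\mid X]}{\E[\ell I'\mid X]},\qquad
\mu^{\mathbb Q}-\mu=\frac{\E[(\ell-1)I'(Y-\mu)\mid X]}{\E[\ell I'\mid X]},\\
\alpha^{\mathbb Q}-\alpha=\frac{\E[(\ell-1)I(Y-\mu-\alpha)]-\E[\ell I(\mu^{\mathbb Q}-\mu)]}{\E[\ell I]} .
\end{gather*}
The denominators are at least $\epsilon/B$. So each of the four differences has $L_2$ norm at most $C_M\|\ell-1\|_2$, where $C_M$ depends on $M$ but not on $n$ or $i$.

Apply \eqref{eq:dr} under $\mathbb Q$, with the nuisance quantities of $\mathbb P_n$ as the candidates. It gives
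\[
|\E_{\mathbb Q}\varphi_i-(\alpha_i^{\mathbb Q}-\alpha_i)|\le C_M\|\ell_i-1\|_2^2 .
\]
Averaging over $i$ and using \eqref{eq:ell}, uniformly in $|u|\le M$,
\begin{equation}\label{eq:path}
\sqrt n\{\tau(\mathbb Q)-\tau(\mathbb P_n)\}=\E[\Delta_nL]+o(1).
\end{equation}

\emph{Passage to the limit.} By Lemma \ref{le:clt} and the Cram\'er--Wold device, $(\Delta_n,V_n)$ converges in law to a centered normal pair $(\Delta,V)$ with the limiting covariance matrix. Linear combinations with limiting variance zero converge to zero in $L_2$. The sequence $\Delta_n$ is bounded in $L_2$, so
\[
\E e^{u[V_n]_M}\to\E e^{u[V]_M},\qquad\E\Delta_ne^{u[V_n]_M}\to\E\Delta e^{u[V]_M}.
\]
The convergence is uniform in $|u|\le M$ by equicontinuity. For fixed $u$, as $M\to\infty$, these limits tend to $e^{u^2\varsigma^2/2}$ and $u\kappa e^{u^2\varsigma^2/2}$.

Choose $M_n\to\infty$ so slowly that the errors in these two convergences and in \eqref{eq:path} still vanish at $M=M_n$. Since $\PP(|V_n|>M_n)\to0$, part (i) follows.

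Part (i) implies contiguity. By \eqref{eq:lin} and Le Cam's third lemma, $\sqrt n\{\hat\tau-\tau(\mathbb P_n)\}\to_dN(u\kappa,\sigma^2)$ under $\mathbb P_{n,u}$. Subtracting the shift in (i) gives (ii).

For a locally asymptotically normal family with information $\varsigma^2>0$ and parameter derivative $\kappa$, the convolution and local asymptotic minimax theorems hold with the law $N(0,\kappa^2/\varsigma^2)$ (van der Vaart and Wellner, 1996, Theorems 3.11.2 and 3.11.5). When $V_n=\Delta_n$, one has $\varsigma^2=\kappa=\sigma^2$, which gives the last two claims. \qed

\subsection{Proof of Theorem \ref{th:minimax}}

Let $J=n/D$ and $\bar\rho=\rho_\omega+\rho_\mu+\rho_p+\rho_\alpha$.

\emph{Upper bound.} The estimator $0$ has risk at most $\rho_\alpha$. For $\hat\tau$ with the learners $(1,0,1/4,0)$, which need no folds, one has $|\hat s_i-s_i|\le C\bar\rho$. The cliques are independent, so $n^{-1}\sum_i(\hat s_i-s_i)$ has standard deviation at most $C\bar\rho/\sqrt J$. By \eqref{eq:dr}, its mean is at most $C(\rho_\omega\rho_\mu+\rho_p\rho_\alpha)$ in absolute value. The oracle average has standard deviation at most $\sqrt{200/n}$.

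\emph{Testing bound.} For each of the seven terms in the rate, it suffices to bound the risk below by a constant times the minimum of that term and $\rho_\alpha$.

Suppose two priors have mixture laws within total variation $1/4$. Suppose prior $j\in\{0,1\}$ gives probability at least $7/8$ to laws in $\mathcal P(\rho)$ with $|\tau-\vartheta_j|\le\Lambda/4$, where $\Lambda=|\vartheta_1-\vartheta_0|$. Then the minimax risk is at least $\Lambda/16$. Indeed, the test that picks the $\vartheta_j$ nearer to $T$ has total error probability at least $3/4$. At least $1/2$ of this comes from the laws just described, so one of them has $\PP(|T-\tau|\ge\Lambda/4)\ge1/4$.

\emph{Constructions.} Let $s_i$ and $s_c$ denote independent uniform signs, indexed by units and by cliques, and drawn from the prior. Let $V_c$ be independent, with density $f(v)=4\cos^2(2\pi v)$ on $[-1/4,1/4]$. Since $\int\{(\sqrt f)'\}^2=4\pi^2$, shifting each of $V_1,\dots,V_J$ by at most $\gamma=1/(32\sqrt J)$ changes their joint law by at most $2\pi\gamma\sqrt J<1/4$ in Hellinger distance. The same bound therefore holds in total variation.

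Exposures are independent of the $V_c$. Given the exposures, the signs and the $V_c$, the outcomes are independent with values $\pm1$. Their means are $m_i$ if $I_i=1$, $m_i'$ if $I_i'=1$, and zero otherwise. In the table, $c$ is the clique of unit $i$.
\begin{center}
\begin{tabular}{c|c|cc|cc}
Row & Term & $4\E I_i$ & $4\E I_i'$ & $m_i$ & $m_i'$\\\hline
1 & $n^{-1/2}$ & $1$ & $1$ & $\vartheta$ & $0$\\
2 & $\rho_p\rho_\alpha$ & $1+bs_i$ & $1+bs_i$ & $as_i$ & $0$\\
3 & $\rho_\omega\rho_\mu$ & $1$ & $1+bs_i$ & $as_i$ & $as_i$\\
4 & $\rho_p/\sqrt J$ & $1+bs_i$ & $1+bs_i$ & $\vartheta+s_iV_c$ & $0$\\
5 & $\rho_\omega/\sqrt J$ & $1$ & $1+bs_i$ & $\vartheta+bV_c$ & $(b-s_i)V_c$\\
6 & $\rho_\mu/\sqrt J$ & $1$ & $1$ & $bV_c$ & $bV_c-\vartheta$\\
7 & $\rho_\alpha/\sqrt J$ & $1$ & $1$ & $\rho_\alpha s_c$ & $0$
\end{tabular}
\end{center}
In rows 1--5 the exposures of different units are independent. In rows 6 and 7 each clique has a single exposure. In rows 4 and 5, $V_c$ is a latent variable within the law. In row 6 it is a parameter drawn from the prior.

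With the choices below, the nuisance constraints of $\mathcal P(\rho)$ hold, and they imply $|\varphi_i|\le11$. In rows 1--3 the $\varphi_i$ are independent. In rows 6 and 7 they are independent and centered given the exposures. So $\sigma_n^2\le121$ in these five rows. A row whose term is zero may be skipped.

\emph{Row 1.} Compare $\vartheta=0$ with $\vartheta=\min\{\rho_\alpha,1/(8\sqrt n)\}$. The squared Hellinger distance is at most $n\vartheta^2/4\le1/256$, so the testing bound applies.

\emph{Row 2.} Take $a=\rho_\alpha$ and $b=\rho_p$. Averaging over the signs gives exactly the law of row 1 with $\vartheta=ab$. Under the prior, $\tau=an^{-1}\sum_is_i$. If $b\ge12/\sqrt n$, Chebyshev's inequality gives $|\tau|\le ab/4$ with probability at least $7/8$, and the testing bound applies with $\Lambda=ab$. Otherwise $ab\le12\min(\rho_\alpha,n^{-1/2})$, and row 1 suffices.

\emph{Row 3.} Take $a=\rho_\mu$, and choose $b$ so that $ab=\min(\rho_\alpha,\rho_\omega\rho_\mu/2)$. Then $|\omega_i-1|\le2b\le\rho_\omega$ and $\tau=0$. The mixture equals the law with independent units, both exposure probabilities $1/4$, $m_i=0$ and $m_i'=ab$. That law belongs to $\mathcal P(\rho)$ and has $\tau=-ab$.

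\emph{Rows 4 and 5.} Take $b=\rho_p$ and $b=\rho_\omega/2$, respectively. Compare $\vartheta=0$ with $\vartheta=\min(\rho_\alpha,b\gamma)$. In both rows $\mu_i=0$, $\alpha_i=\vartheta$, and $\E[\varphi_i\mid V_c]=s_iV_c$. Therefore
\[
\sigma_n^2\le121+\frac1{16n}\sum_c\Big(\sum_{i\in c}s_i\Big)^2 .
\]
By Markov's inequality this is below $122$ with prior probability at least $7/8$.

Now condition on the $V_c$ and average over the signs. The relevant identities are
\[
\E(1+bs_i)(\vartheta+s_iV_c)=\vartheta+bV_c,\qquad\E(1+bs_i)(b-s_i)=0 .
\]
In both rows the units become independent, with exposure probabilities $1/4$, exposed mean $\vartheta+bV_c$, and reference mean zero. The data thus depend on $\vartheta$ only through $(V_c+\vartheta/b)_c$. The two mixtures are within total variation $1/4$, and the testing bound applies.

\emph{Row 6.} Take $b=\rho_\mu$, and compare $\vartheta=0$ with $\vartheta=\min(\rho_\alpha,b\gamma)$. Here $\alpha_i=\vartheta$ and $|\mu_i|\le b$. Given the exposures, the outcomes in clique $c$ depend only on $V_c$, or only on $V_c-\vartheta/b$, or on neither. The mixtures are again within total variation $1/4$.

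\emph{Row 7.} Here $\tau=\rho_\alpha J^{-1}\sum_cs_c$. Let $J'$ be the number of cliques not exposed to $\bar g$. Given the data and the signs of the exposed cliques, the other $J'$ signs are independent and uniform. By symmetry and Khintchine's inequality, every estimator has Bayes risk at least
\[
\frac{\rho_\alpha}J\E\sqrt{J'/3}\ \ge\ \frac{\rho_\alpha\E J'}{J\sqrt{3J}}=\frac{3\rho_\alpha}{4\sqrt{3J}} .
\]
This covers the seventh term and completes the proof. \qed

\subsection{Proof of Proposition \ref{pr:fail}}

Match each unit $i\le n/2$ to a distinct partner $i'>n/2$. Under a uniformly random matching, $i'$ lies in the training set of $i$ with probability at least $1/2$. Fix a matching for which this happens for a set $\mathcal S$ of at least $n/4$ units $i$.

Take $M=2^m\ge4$ distinct points of $[0,1]^q$ and label them by $\{0,1\}^m$. If $h=0$, let $M\to\infty$ as fast as desired. If $h>0$, take the points in $h\mathbb Z^q$, with $h^{-q}/2\le M\le h^{-q}$. Let $H(x,y)=(-1)^{x\cdot y}$, where the product is taken between labels. The matrix $H$ has operator norm $\sqrt M$.

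Different pairs are independent. Within a pair, $X_i$ is uniform on the nonzero labels, and $X_{i'}$ is independent and uniform on all labels. Set $Y_i=H(X_i,X_{i'})$, and let $Y_{i'}$ be an independent uniform sign. All $I_j=1-I_j'$ are independent fair coins. Rounding leaves these data unchanged. The nuisance quantities are $(\omega_j,\mu_j,p_j,\alpha_j)=(1,0,1/2,0)$. Hence $\tau=0$, and the $\varphi_j=2(I_j-I_j')Y_j$ are independent and uniform on $\pm2$.

To check $\psi$-dependence, let $|f|,|g|\le1$. Averaging over the coins and over $Y_{i'}$ reduces $f(O_i)$ to $f_0(X_i)+f_1(X_i)Y_i$ and $g(O_{i'})$ to $g_0(X_{i'})$, with $|f_1|,|g_0|\le1$. Therefore
\[
|\Cov\{f(O_i),g(O_{i'})\}|=|\E f_1(X_i)H(X_i,X_{i'})g_0(X_{i'})|\le\frac{\sqrt{M-1}\sqrt M\sqrt M}{(M-1)M}=\frac1{\sqrt{M-1}} .
\]
For disjoint sets $A$ and $B$, decouple the pairs that are split between them one at a time, conditioning on all other pairs. There are at most $|A|$ such pairs, so
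\[
|\Cov\{f(O_A),g(O_B)\}|\le|A|(M-1)^{-1/2}.
\]
The network is connected, so Assumption \ref{as:psi} holds with $\theta_{n,s}=(M-1)^{-1/2}$ for $1\le s\le n$ and $\theta_{n,s}=0$ for $s>n$. This gives the stated bounds on $\theta_{n,s}$.

Let the learners return the true values, except that
\[
\hat\omega_i(x)=1+n^{-1/3}H(x,X_{i'})\qquad\text{for }i\in\mathcal S ,
\]
with $H$ set to zero off the chosen points. This uses only training data, and $\delta_\omega\le n^{-1/3}$. For $i\in\mathcal S$,
\[
\hat s_i(O_i)-s_i(O_i)=-2n^{-1/3}I_i'H(X_i,X_{i'})Y_i=-2n^{-1/3}I_i' .
\]
Hence $\sqrt n(\hat\tau-\tau)\le O_P(1)-\{1/4+o_P(1)\}n^{1/6}$, which tends to $-\infty$ in probability. \qed

\end{document}
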